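\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Transmission windows and phase rigidity in two-channel quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The resonance states of an open quantum system are not orthogonal, and their phase rigidities measure this effect. Numerical studies of two-channel systems suggest that the phase rigidity falls when the transmission $T(E)$ is enhanced in a finite window. We prove a relation of this kind for any number of states and find its optimal form. The window is characterized by the Fano factor $F=\int T(1-T)\,dE/\int T\,dE$, which vanishes for a rectangular profile of height one. If all phase rigidities are at least $r$, the smallest possible $F$ is of order $r^4/\ln^4(6/r)$. In terms of the largest eigenvalue $\kappa$ of the overlap matrix of the states, we obtain $F\ge 1/(64\kappa^4+3)$. Explicit systems show that this bound on $\kappa$ is asymptotically correct within a factor of four. For orthogonal states the minimum of $F$ is exactly $7/32$. The relation holds in one direction only: a small phase rigidity does not imply a large transmission.
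\end{abstract}

\maketitle

\section{Introduction}
\label{intr}

A small quantum system with attached leads is described by a non-Hermitian Hamilton operator. Its eigenvalues give the positions and widths of the resonances. Its eigenfunctions are biorthogonal, and the phase rigidity $r_k\le1$ of a state $k$ tells how far that state is from being orthogonal to the others \cite{top}. The value $r_k$ is close to one for an isolated resonance and tends to zero at an exceptional point (EP).

With one channel, the $S$ matrix is fixed by the eigenvalues. With two channels, the eigenfunctions enter as well. Bulgakov, Rotter and Sadreev found in tight-binding calculations that plateaus of the conductance are accompanied by a reduced phase rigidity of the scattering wavefunction \cite{brs1,brs2}. Eleuch and Rotter studied two states coupled to two channels and concluded that enhanced transmission in a finite range is anti-correlated with the phase rigidity of the eigenfunctions themselves \cite{er}. Both conclusions rest on numerical examples.

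Exact results on non-orthogonality have so far been of another type. Some bound overlaps and response strengths by the complex energies \cite{w19,w23,w26}. Others give the statistics of the Petermann factor $1/r_k^2$ in chaotic systems \cite{sfpb,fs}. Independently, nearly rectangular transmission profiles have been designed for chains of quantum dots, because they suppress current fluctuations \cite{es,meier,yao}. There the cost of a good profile is counted by the number of dots. We know of no result that limits the profile by the phase rigidities when the number of states is free.

In the present paper we obtain such a limit. We characterize the transmission by
\begin{equation}
F=\frac{\int T(1-T)\,dE}{\int T\,dE}\;,
\label{fano}
\end{equation}
where integrals without limits run over the real axis. The number $1-F$ is the transmission probability averaged over the transmitted particles. Moreover, $F$ is the Fano factor of the shot noise when the bias covers all resonances \cite{bb}. It is small whenever $T$ is close to one inside a window and close to zero outside.

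Let $F_{\min}(r)$ be the infimum of $F$ over all two-channel systems, of any size, in which every $r_k\ge r$. Our main result is
\begin{equation}
c_1\,\frac{r^4}{\ln^4(6/r)}\;\le\;F_{\min}(r)\;\le\;c_2\,\frac{r^4}{\ln^4(6/r)}\;,
\qquad 0<r\le1\;,
\label{main}
\end{equation}
with absolute constants $c_1,c_2>0$.

Sect.~\ref{eff} defines the model. The lower bound in (\ref{main}) is derived in Sect.~\ref{res}, and Sect.~\ref{ana} gives systems that reach it. The results are discussed in Sect.~\ref{disc}, and Sect.~\ref{concl} concludes the paper.

\section{Effective non-Hermitian Hamilton operator}
\label{eff}

We consider $N$ states coupled to two channels,
\begin{equation}
{\cal H}=H_0-\frac i2\,WW^\dagger\;,\qquad
S(z)=1-iW^\dagger(z-{\cal H})^{-1}W\;.
\label{ham}
\end{equation}
Here $H_0$ is any Hermitian $N\times N$ matrix and $W$ is any energy-independent $N\times2$ matrix. The $S$ matrix is unitary at real energies. The transmission is $T=|S_{21}|^2$, and we assume that it does not vanish identically.

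Eigenstates with real energy decouple from the channels and are left out. The other eigenvalues are assumed to be simple. We write
\begin{equation}
{\cal E}_k=E_k-\frac i2\,\Gamma_k\;,\qquad \Gamma_k>0\;,\qquad a_k={\cal E}_k^*\;.
\end{equation}
The right and left eigenfunctions are normalized by $\Psi_j^\dagger\Phi_k=\delta_{jk}$ and $\|\Psi_k\|=\|\Phi_k\|$. The phase rigidity is
\begin{equation}
r_k=1/\|\Phi_k\|^2\;.
\end{equation}
For real $H_0$ and $W$ one has $\Psi_k=\Phi_k^*$, and this is the definition used in \cite{top,er}. Our lower bounds do not need time-reversal symmetry.

The decay amplitudes $\gamma_k=W^\dagger\Phi_k$ and $\beta_k=W^\dagger\Psi_k$ have two components each. From ${\cal H}-{\cal H}^\dagger=-iWW^\dagger$ follow the Bell--Steinberger relations \cite{bs},
\begin{equation}
O_{jk}\equiv\Phi_j^\dagger\Phi_k=\frac{\gamma_j^\dagger\gamma_k}{i({\cal E}_k-a_j)}\;,
\qquad
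\|\gamma_k\|^2=\|\beta_k\|^2=\frac{\Gamma_k}{r_k}\;.
\label{bell}
\end{equation}

For a set ${\cal A}$ of states, let $\kappa_{\cal A}$ be the largest eigenvalue of the overlap matrix $O$ restricted to ${\cal A}$. We write $\kappa$ when ${\cal A}$ contains all states. Then $\kappa\ge1/r_k$ for every $k$, and $\kappa=1$ only for orthogonal states. For symmetric ${\cal H}$, the number $\kappa$ is the condition number of the matrix of eigenfunctions.

\section{Resonance structure of the transmission}
\label{res}

\subsection{Contribution of the individual states}

The inverse of the $S$ matrix is
\begin{equation}
S^{-1}(z)=S(z^*)^\dagger=1+\sum_k\frac{R_k}{z-a_k}\;,\qquad R_k=i\beta_k\gamma_k^\dagger\;,
\label{sinv}
\end{equation}
and $\det S=\prod_k(z-a_k)/(z-{\cal E}_k)$. Since $T=S_{21}\,(S^{-1})_{12}$, the transmission is a real rational function with simple poles that vanishes at infinity. Hence
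\begin{equation}
T(E)=\sum_kT_k(E)\;,\qquad T_k(E)=2\,{\rm Re}\,\frac{\tau_k}{E-a_k}\;,\qquad
\tau_k=S_{21}(a_k)\,(R_k)_{12}\;.
\label{tk}
\end{equation}
We call $T_k$ the contribution of the state $k$. It includes all interference effects and may take either sign. For a set of states we put $T_{\cal A}=\sum_{k\in{\cal A}}T_k$.

\subsection{Phase rigidity of one state}
\label{one}

The function
\begin{equation}
g(z)=S_{11}S_{12}S_{21}S_{22}
\end{equation}
is analytic in the upper half-plane. By unitarity, $|g(E)|=T(1-T)$ on the real axis. We show that
\begin{equation}
|\tau_k|\le\frac{\Gamma_k}{2r_k}\,|g(a_k)|^{1/4}\;.
\label{key}
\end{equation}

The products $SS^{-1}$ and $S^{-1}S$ have no pole at $a_k$. Therefore $SR=RS=0$, where $S=S(a_k)$ and $R=R_k$. Three elements of these equations read
\begin{equation}
S_{21}R_{12}+S_{22}R_{22}=0\;,\quad
R_{11}S_{11}+R_{12}S_{21}=0\;,\quad
S_{11}R_{11}+S_{12}R_{21}=0\;.
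\end{equation}
Thus all four products $S_{ij}R_{ji}$ have the modulus $|\tau_k|$. Multiplying them gives
\begin{equation}
|\tau_k|^4=|g(a_k)|\;|\beta_{k1}\beta_{k2}|^2\,|\gamma_{k1}\gamma_{k2}|^2\;.
\end{equation}
By (\ref{bell}), both $|\beta_{k1}\beta_{k2}|$ and $|\gamma_{k1}\gamma_{k2}|$ are at most $\Gamma_k/2r_k$. This proves (\ref{key}).

Let $\langle\cdot\rangle_k$ denote the average with the Lorentzian $\Gamma_k/(2\pi|E-{\cal E}_k|^2)$, which is the Poisson kernel of the point $a_k$. The Poisson--Jensen formula \cite{garnett} gives $\ln|g(a_k)|\le\langle\ln|g|\rangle_k$, so that
\begin{equation}
r_k\,|\tau_k|\le\frac{\Gamma_k}{2}\,\exp\Big(\frac14\big\langle\ln[T(1-T)]\big\rangle_k\Big)\;.
\label{single}
\end{equation}
The curve $T(E)$ alone therefore bounds the phase rigidity of every state that contributes to it. Equality holds when $|\beta_{k1}|=|\beta_{k2}|$, $|\gamma_{k1}|=|\gamma_{k2}|$, and $g$ has no zeros in the open upper half-plane.

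\subsection{Transmission and overlap matrix}
\label{many}

We now combine the states. \emph{For every set ${\cal A}$,}
\begin{equation}
\int T_{\cal A}^4\,dE\le64\,\kappa_{\cal A}^4\int T(1-T)\,dE\;.
\label{law}
\end{equation}

To derive this, consider the two-component functions $e_k(E)=\gamma_k/(E-{\cal E}_k)$. The residue theorem and (\ref{bell}) give $\int e_j^\dagger e_k\,dE/2\pi=O_{jk}$. Let $f$ be a scalar function in the Hardy space $H^2$ of the upper half-plane. Placed in the channel $c$, it has the scalar product $i\gamma_{kc}^*f(a_k)$ with $e_k$. Bessel's inequality for vectors with Gram matrix $O$ yields
\begin{equation}
\sum_{k\in{\cal A}}|\gamma_{kc}|^2\,|f(a_k)|^2\le\kappa_{\cal A}\int|f|^2\,\frac{dE}{2\pi}\;.
\end{equation}
Adding the two channels, we obtain the case $p=2$ of
\begin{equation}
\sum_{k\in{\cal A}}\frac{\Gamma_k}{r_k}\,|f(a_k)|^p\le\frac{\kappa_{\cal A}}{\pi}\int|f|^p\,dE\;.
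\label{emb}
\end{equation}

This inequality holds for every $p>0$ when $f$ is rational, has all its poles in the lower half-plane, and $|f|^p$ is integrable. To see this, reflect the zeros of $f$ from the upper into the lower half-plane. The modulus on the real axis is unchanged, and $|f(a_k)|$ does not decrease. The case $p=2$ then applies to the power $p/2$ of the new function.

Next, split $T_{\cal A}^3$ into partial fractions, $T_{\cal A}^3=h+h^*$, where $h$ has all its poles in the lower half-plane and vanishes at infinity. The function $h$ is the Riesz projection of $T_{\cal A}^3$. On the real line, the norm of this projection in $L^p$ is $1/\sin(\pi/p)$ for $1<p<\infty$ \cite{hv}. With $p=4/3$,
\begin{equation}
\|h\|_{4/3}\le\sqrt2\,\|T_{\cal A}\|_4^3\;.
\end{equation}
We use, in this order, the residue theorem, (\ref{key}), H\"older's inequality and (\ref{emb}):
\begin{align}
\int T_{\cal A}^4\,dE
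&=2\,{\rm Re}\Big[2\pi i\sum_{k\in{\cal A}}\tau_k\,h(a_k)\Big]
\le2\pi\sum_{k\in{\cal A}}\frac{\Gamma_k}{r_k}\,|g(a_k)|^{1/4}\,|h(a_k)|\nonumber\\
&\le2\pi\Big(\sum_{k\in{\cal A}}\frac{\Gamma_k}{r_k}|g(a_k)|\Big)^{1/4}
\Big(\sum_{k\in{\cal A}}\frac{\Gamma_k}{r_k}|h(a_k)|^{4/3}\Big)^{3/4}\nonumber\\
&\le2\sqrt2\,\kappa_{\cal A}\,\|g\|_1^{1/4}\,\|T_{\cal A}\|_4^3\;.
\end{align}
Since $\|g\|_1=\int T(1-T)\,dE$, this proves (\ref{law}).

Now take all states. Jensen's inequality with the weight $T\,dE$ gives
\begin{equation}
\int T^4\,dE\ge(1-F)^3\int T\,dE\;.
\label{jen}
\end{equation}
Hence $64\kappa^4F\ge(1-F)^3\ge1-3F$. \emph{Every two-channel system satisfies}
\begin{equation}
F\ge\frac1{64\,\kappa^4+3}\;.
\label{kap}
\end{equation}

\subsection{Overlap matrix and phase rigidity}
\label{over}

It remains to estimate $\kappa_{\cal A}$ by the phase rigidities without a factor that grows with $N$. That some estimate of this type exists is known from the work of Treil \cite{treil}, which extends the one-channel theory of interpolating sequences \cite{garnett}. As a tool, we derive the following explicit form. \emph{If $r_k\ge r$ for all $k\in{\cal A}$, then}
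\begin{equation}
\kappa_{\cal A}\le\frac{44}{r}\,\ln\frac6r\;.
\label{kr}
\end{equation}

First restrict ${\cal H}$ to the span of the $\Phi_k$ with $k\in{\cal A}$, and let $\Pi$ be the orthogonal projector on this span. The restriction has again the form (\ref{ham}), with coupling matrix $\Pi W$. Its left eigenfunctions are the $\Pi\Psi_k$, and $\|\Pi\Psi_k\|\le\|\Psi_k\|$. The residues of its inverse $S$ matrix thus have rank one and norm at most $\Gamma_k/r$. In this subsection, $S$ refers to the restricted system and all sums run over ${\cal A}$.

Fix a point $\zeta$ in the upper half-plane. The map $w=(z-\zeta)/(z-\zeta^*)$ takes the half-plane to the unit disc and the points $a_k$ to points $b_k$. We claim that
\begin{equation}
\Lambda(\zeta)\equiv\sum_k(1-|b_k|^2)\le8\ln\frac6r\;.
\label{lam}
\end{equation}
Since $|dw/dz|=(1-|b_k|^2)/\Gamma_k$ at $a_k$, we have
\begin{equation}
S^{-1}=f_0(w)+\sum_k\frac{\tilde R_k}{w-b_k}\;,\qquad
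\|\tilde R_k\|\le\frac{1-|b_k|^2}{r}\;,
\end{equation}
where $f_0$ is analytic in the closed disc and $\|\cdot\|$ is the Hilbert--Schmidt norm.

Denote the average over the area of the disc by a bar. On the unit circle $S^{-1}$ is unitary, and the pole terms contain only negative powers of $w$. Parseval's relation therefore gives $\overline{\|f_0\|^2}\le2$. Moreover, $\overline{|w-b|^{-1}}\le2$ for every $b$. Hence
\begin{equation}
\overline{\|S^{-1}\|}\le\sqrt2+2\Lambda/r\;.
\end{equation}
On the other hand, $|\det S^{-1}|=\prod_k|1-b_k^*w|/|w-b_k|$. The logarithm of the $k$th factor has the mean $-\ln\max(\rho,|b_k|)$ on the circle $|w|=\rho$. Its area average is therefore $(1-|b_k|^2)/2$. Using $|\det X|\le\|X\|^2/2$ for $2\times2$ matrices and the concavity of the logarithm, we find
\begin{equation}
\frac\Lambda2=\overline{\ln|\det S^{-1}|}\le2\ln\Big(1+\frac{\sqrt2\,\Lambda}{r}\Big)\;.
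\end{equation}
Since $e^y-1\ge ye^{y/2}$ for $y=\Lambda/4$, this implies $e^{\Lambda/8}\le4\sqrt2/r$, and (\ref{lam}) follows.

We now use the Carleson embedding theorem in the form of Petermichl, Treil and Wick \cite{ptw}. Suppose that a measure $\mu$ on the disc satisfies $\int(1-|\lambda|^2)\,|1-\lambda^*w|^{-2}\,d\mu(w)\le M$ for all $|\lambda|<1$. Then $\int|f|^2d\mu\le2eM\|f\|^2$ for all $f$ in the Hardy space $H^2$ of the disc.

We place the masses $1-|b_k|^2$ at the points $b_k$. The integral in the hypothesis is then $\Lambda$, evaluated at the preimage of $\lambda$. The conclusion bounds the norm of the Gram matrix of the normalized reproducing kernels at the $b_k$. Up to phase factors of these kernels, that matrix is
\begin{equation}
C_{jk}=\frac{\sqrt{\Gamma_j\Gamma_k}}{i({\cal E}_k-a_j)}\;.
\end{equation}
So its largest eigenvalue obeys $\lambda_{\max}(C)\le16e\ln(6/r)<44\ln(6/r)$. By (\ref{bell}), for any vector $x$,
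\begin{equation}
x^\dagger Ox\le\lambda_{\max}(C)\sum_k\sum_{c=1,2}\frac{|x_k\gamma_{kc}|^2}{\Gamma_k}
\le\frac{\lambda_{\max}(C)}{r}\sum_k|x_k|^2\;.
\end{equation}
This proves (\ref{kr}).

Inserting (\ref{kr}) into (\ref{kap}), we arrive at the lower bound in (\ref{main}). \emph{If all $r_k\ge r$, then}
\begin{equation}
F\ge\Big[\frac{r}{125\,\ln(6/r)}\Big]^4\;.
\label{low}
\end{equation}

\section{Analytical results for special systems}
\label{ana}

The bounds (\ref{kap}) and (\ref{low}) have the correct order. \emph{For every sufficiently small $\epsilon>0$ there is a system with real $H_0$ and $W$, and with $N=O(\ln^2\epsilon)$ states, for which}
\begin{equation}
F\le5.4\,\epsilon\;,\qquad
\min_kr_k\ge0.35\,\epsilon^{1/4}\ln\frac1\epsilon\;,\qquad
\kappa\le0.9\,\epsilon^{-1/4}\;.
\label{fam}
\end{equation}
We derive (\ref{fam}) in the first three subsections. The last one treats orthogonal states.

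\subsection{Hamilton operator and eigenvalues}
\label{con}

Write $\epsilon=e^{-\pi^2/\delta}$. Below, $o(1)$ refers to $\delta\to0$. Put $n=\lceil3\pi^2/\delta^2\rceil$, $L=n\delta$, $x_j=\tanh(j\delta/2)$, and
\begin{equation}
K(E)=E\,K_0(E)\;,\qquad K_0(E)=\prod_{j=-n}^n\frac{E-x_j}{1-x_jE}\;.
\end{equation}
This choice of zeros comes from Zolotarev's approximation problem, which also underlies the elliptic filters of network theory \cite{akh}; see also \cite{newman}. We write $K=P/Q$ with $Q=\prod_j(1-x_jE)$. The polynomial $P$ is monic of degree $N=2n+2$. We have $K(1/E)=1/K(E)$, and $|K|<1$ exactly inside the unit circle.

On the upper unit semicircle, put $a=\tanh\sigma+i/\cosh\sigma$ with real $\sigma$. Then
\begin{equation}
\arg K=\vartheta(\sigma)+\sum_{|j|\le n}\vartheta(\sigma-j\delta)\;,\qquad
\vartheta(\sigma)=2\arctan e^{-\sigma}\;.
\end{equation}
This phase falls from $N\pi$ to $0$ at the rate
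\begin{equation}
\nu(\sigma)=\frac1{\cosh\sigma}+\sum_{|j|\le n}\frac1{\cosh(\sigma-j\delta)}\;.
\end{equation}
There are thus $N$ points $a_k$ on the semicircle, with coordinates $\sigma_k$, at which $K$ takes the values $+i$ and $-i$ in turn. They and their conjugates are all the roots of $P^2+Q^2$. With $D=\prod_k(E-a_k^*)$ it follows that
\begin{equation}
B_\pm(E)\equiv\prod_{K(a_k)=\pm i}\frac{E-a_k}{E-a_k^*}=\frac{P\mp iQ}{D}\;.
\end{equation}

Each $B_\pm$ is the $S$ matrix of a one-channel system. Indeed, $2i(B_\pm-1)/(B_\pm+1)$ is real on the real axis, has a negative imaginary part above it, and vanishes at infinity. It is therefore a sum of $n+1$ terms $w_j^2/(E-e_j)$ with real $w_j$ and $e_j$. These numbers define a column $w_\pm$ and a diagonal matrix $H_\pm$. We choose
\begin{equation}
H_0=\begin{pmatrix}H_+&0\\0&H_-\end{pmatrix},\qquad
W=\frac1{\sqrt2}\begin{pmatrix}w_+&w_+\\w_-&-w_-\end{pmatrix}.
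\end{equation}
Then ${\cal H}$ consists of two blocks and has the simple eigenvalues $a_k^*$. Its $S$ matrix is
\begin{equation}
S_{11}=S_{22}=\frac{B_++B_-}2=\frac PD\;,\qquad
S_{12}=S_{21}=\frac{B_+-B_-}2=-\frac{iQ}D\;,
\end{equation}
so that $T=1/(1+K^2)$.

\subsection{Transmission}

Let $\chi$ be equal to one on $(-1,1)$ and zero elsewhere. Inside this interval $1-T\le K^2$, and outside $T\le K^{-2}$. Substituting $E\to1/E$ in the outer part, we get
\begin{equation}
\int T(1-T)\,dE\le\int|T-\chi|\,dE\le\int_{-1}^1(1+E^2)\,K_0^2\,dE\;.
\label{mis}
\end{equation}
With $E=\tanh(s/2)$,
\begin{equation}
|K_0|=\exp\Big[-\sum_{|j|\le n}\ell(s-j\delta)\Big]\;,\qquad\ell(s)=\ln|\coth(s/2)|\;.
\end{equation}
The Fourier transform of $\ell$ is $(\pi/p)\tanh(\pi p/2)$; in particular $\int\ell\,ds=\pi^2/2$. Poisson summation over all integers $j$ gives
\begin{equation}
\sum_j\ell(s-j\delta)=\frac{\pi^2}{2\delta}+\sum_{m\ge1}\frac{\tanh(\pi^2m/\delta)}{m}\cos\frac{2\pi ms}\delta
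=\frac{\pi^2}{2\delta}-\ln\Big|2\sin\frac{\pi s}\delta\Big|+o(1)\;.
\end{equation}

For $|s|\le2\pi^2/\delta$, the terms with $|j|>n$ add up to at most $(2/\delta)\int_{\pi^2/\delta}^\infty\ell\,ds=o(1)$. In this range, therefore, $K_0^2\le(4+o(1))\epsilon$. The rest of the interval $(-1,1)$ has length at most $4\epsilon^2$, and $|K_0|\le1$ there.

The right-hand side of (\ref{mis}) is thus at most $(32/3+o(1))\epsilon$. In particular, $\int T\,dE=2+o(1)$. Hence $F\le(16/3+o(1))\epsilon$, which is the first statement in (\ref{fam}).

\subsection{Eigenfunctions}

Every state is coupled with equal strength to both channels, and $g=-P^2Q^2/D^4$ has only real zeros. So (\ref{single}) is an equality. From $T=1/(1+K^2)$ we have $|\tau_k|=1/(2|K'(a_k)|)$. Further, $|da/d\sigma|={\rm Im}\,a=\Gamma_k/2$ at $a_k$, which gives $\Gamma_k|K'(a_k)|=2\nu(\sigma_k)$.

Both $T(1-T)$ and the Lorentzian measure of a point on the unit circle are invariant under $E\to1/E$. On $(-1,1)$ this measure is $ds/[2\pi\cosh(s-\sigma_k)]$. Dropping the index of $\sigma_k$, we obtain the exact formula
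\begin{equation}
r_k=2\nu(\sigma)\,\exp\Big[-u(\sigma)-\sum_{|j|\le n}u(\sigma-j\delta)-v(\sigma)\Big]\;,
\label{rk}
\end{equation}
where
\begin{equation}
u(\sigma)=\int\frac{\ell(s)\,ds}{2\pi\cosh(s-\sigma)}\;,\qquad
v(\sigma)=\int\frac{\ln(1+K^2)\,ds}{2\pi\cosh(s-\sigma)}\le\frac{\ln2}2\;.
\end{equation}

The Fourier transform of $u$ is positive, so $u(\sigma)\le u(0)$. The substitution $x=\tanh(s/2)$ gives $u(0)=2G/\pi$, where $G=0.9159\ldots$ is Catalan's constant. The part $0<s<1$ of the integral shows that $u(\sigma)\ge c\,e^{-|\sigma|}$ with some $c>0$. Poisson summation over all integers gives, uniformly in $\sigma$,
\begin{equation}
\sum_j\frac1{\cosh(\sigma-j\delta)}=\frac\pi\delta+o(1)\;,\qquad
\sum_ju(\sigma-j\delta)=\frac{\pi^2}{4\delta}+o(1)\;,
\label{sums}
\end{equation}
where the second relation follows from the first by convolution with $\ell$. By symmetry we may take $\sigma\ge0$. We put $\Delta=\frac12\ln(1/\delta)$ and distinguish two cases.

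(i) $\sigma\le L-\Delta$. The terms missing from $\nu$ add up to $O(e^{-\Delta}/\delta)$, so $\nu=(1+o(1))\pi/\delta$. For $|s|\le L$ we have $\ln(1/|K|)\ge\sum_{i=1}^n\ell(i\delta)\to\infty$. The range $|s|>L$ has Lorentzian weight $O(e^{-\Delta})$. Thus $v=o(1)$, and (\ref{rk}) yields
\begin{equation}
r_k\ge(1-o(1))\,\frac{2\pi}\delta\,e^{-2G/\pi}\,\epsilon^{1/4}\;.
\label{bulk}
\end{equation}

(ii) $\sigma>L-\Delta$. Here $\nu\ge1$. For $\sigma\le L$ this follows from the two nearest points $j\delta$. For $\sigma>L$ it follows from $\arg K(a_k)\ge\pi/2$ and from $\vartheta(x)\le\pi/(2\cosh x)$, valid for $x\ge0$. At least $1/\delta-1$ points $j\delta$ with $j>n$ lie within the distance $\Delta+1$ of $\sigma$. The sum in (\ref{rk}) therefore falls short of the full sum in (\ref{sums}) by at least $c'/\sqrt\delta$, with $c'>0$. The resulting factor $e^{c'/\sqrt\delta}$ outweighs $1/\delta$, and (\ref{bulk}) holds again.

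Since $1/\delta=\ln(1/\epsilon)/\pi^2$ and $(2/\pi)e^{-2G/\pi}=0.355\ldots$, this is the second statement in (\ref{fam}).

Finally, states of different blocks are orthogonal. Within one block, (\ref{bell}) gives
\begin{equation}
|O_{jk}|\le\frac1{\sqrt{r_jr_k}\,\cosh[(\sigma_j-\sigma_k)/2]}\;.
\end{equation}
Between neighboring states of a block, $\arg K$ changes by $2\pi$. Their distance in $\sigma$ is therefore at least $2\pi/\max\nu=(2-o(1))\delta$. The largest row sum of $|O_{jk}|$ bounds $\kappa$, and we get
\begin{equation}
\kappa\le(1+o(1))\,\frac{\pi/\delta}{\min_kr_k}\le(1+o(1))\,\frac{e^{2G/\pi}}2\,\epsilon^{-1/4}\;.
\end{equation}
As $e^{2G/\pi}/2=0.895\ldots$, the derivation of (\ref{fam}) is complete.

For small $r$, choose $\epsilon$ such that $0.35\,\epsilon^{1/4}\ln(1/\epsilon)=r$. Then $\ln(1/\epsilon)\ge4\ln(1/r)$, and therefore
\begin{equation}
F_{\min}(r)\le1.5\,\frac{r^4}{\ln^4(1/r)}\;.
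\end{equation}
For the remaining values of $r$ it suffices that $F_{\min}(r)\le1$. This proves the upper bound in (\ref{main}).

In the same way, the infimum of $F$ over all systems with $\kappa\le\kappa_0$ lies between $1/(64\kappa_0^4+3)$ and $3.6/\kappa_0^4$ for large $\kappa_0$. For a prescribed small $F$, the bound (\ref{kap}) thus gives the smallest possible $\kappa$ within a factor of four.

\subsection{Critical point}

The critical point of \cite{er} is the parameter value at which all $r_k=1$. This case can be solved exactly. We have $\Psi_k=\Phi_k$, so the states are orthogonal. By (\ref{bell}), the $\gamma_k$ are then orthogonal nonzero vectors with two components, and $N\le2$.

The $S$ matrix has constant eigenvectors and the eigenvalues $s_k=(E-a_k)/(E-{\cal E}_k)$; for $N=1$ we put $\Gamma_2=0$ and $s_2=1$. Hence $T=\eta\,T_0$ with a constant $0<\eta\le1$ and
\begin{equation}
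T_0=\frac{1-{\rm Re}\,x}2\;,\qquad T_0(1-T_0)=\frac{1-{\rm Re}\,x^2}8\;,\qquad x=\frac{s_1}{s_2}\;.
\end{equation}
The function $x$ has at most the single pole $a_2$ in the upper half-plane. Closing the contour there, and including the contribution of the large semicircle, gives
\begin{equation}
\int T_0\,dE=\frac\pi2(\Gamma_1+\Gamma_2)(1-m)\;,\qquad
\frac{\int T_0(1-T_0)\,dE}{\int T_0\,dE}=\frac{1-3m+4mq}2\;,
\end{equation}
where
\begin{equation}
m=\frac{\Gamma_1\Gamma_2}{|{\cal E}_1-a_2|^2}\;\le\;q=\frac{(\Gamma_1+\Gamma_2)^2}{4|{\cal E}_1-a_2|^2}\;.
\end{equation}
The number $1-F$ is proportional to $\eta$. Therefore $F\ge(1-3m+4m^2)/2\ge7/32$, with equality for $\eta=1$, $\Gamma_1=\Gamma_2$ and $m=3/8$. We conclude that
\begin{equation}
F_{\min}(1)=\frac7{32}\;.
\end{equation}
The optimal system is a symmetric double dot, whose noise is well known \cite{eg}.

\section{Discussion of the results}
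\label{disc}

\subsection{Meaning of the anti-correlation}

The anti-correlation proposed in \cite{er} holds in the following precise sense.

(i) A transmission window that is both high and sharply bounded forces a loss of phase rigidity. By (\ref{main}), the largest value that $\min_kr_k$ can have for a given small $F$ is of order $F^{1/4}\ln(1/F)$. Adding more states does not help.

(ii) The edges of the window are essential. A single broad, symmetrically coupled resonance has $T\approx1$ in any prescribed interval, and yet $r_1=1$. Its Fano factor is $1/2$.

(iii) The converse of (i) is false. In the systems of Sect.~\ref{con}, multiply $W$ from the right by a rotation through the angle $\varphi$. The operator ${\cal H}$ and all $r_k$ remain the same, while $T$ is multiplied by $\cos^22\varphi$. The transmission can be made arbitrarily small in this way.

\subsection{States that carry the transmission}

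The reduction of the phase rigidity concerns the states that produce the window. Let ${\cal A}$ consist of all states with $r_k\ge r$. From (\ref{law}), (\ref{jen}) and (\ref{kr}) we obtain
\begin{equation}
\frac{\|T_{\cal A}\|_4}{\|T\|_4}\le125\;\frac{\ln(6/r)}r\;\frac{F^{1/4}}{(1-F)^{3/4}}\;,
\end{equation}
whatever the phase rigidities of the other states are. For $F\to0$, all states whose $r_k$ is much larger than $F^{1/4}\ln(1/F)$ together contribute a negligible part of $T$ in this norm.

\subsection{Relation to other studies}

The bounds of \cite{w19,w23,w26} say how large the non-orthogonality of a passive system can be. Our bounds say how large it must be for a given transmission.

For chains of quantum dots, the best decay of $F$ is of order $N^{-2}$ \cite{yao}. The systems of Sect.~\ref{con} have transmission zeros, and their $F$ decays exponentially in $\sqrt N$, as is familiar from rational approximation \cite{newman}. What is new about them here is the evaluation of $r_k$ and $\kappa$. It shows that, up to a constant factor, no other arrangement of states reaches the same $F$ with more rigid eigenfunctions.

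\subsection{Range of validity}

The results hold for the Hamilton operator (\ref{ham}), that is, for energy-independent coupling without absorption, interaction or direct transmission. We have not used the $4\times4$ model matrix of \cite{er}. Nor have we treated the phase rigidity of the scattering wavefunction \cite{brs1,brs2}, which is a different quantity.

The best constants in (\ref{main}) and (\ref{kap}) are not determined. The constant in (\ref{low}) is crude. At moderate values of $F$, the relations (\ref{single}) and (\ref{kap}) are the useful ones.

\section{Concluding remarks}
\label{concl}

In a two-channel system, the transmission limits the phase rigidity from above, both state by state and collectively. With orthogonal states, the mean transmission $1-F$ cannot exceed $25/32$. It can approach one only if some $r_k$ tend to zero, as they do near an EP, and the optimal rate is $F\sim r^4/\ln^4(1/r)$. A measurement of the shot noise at large bias thus gives a lower bound on the non-orthogonality of the resonance states, with no knowledge of their number or positions.

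The fourth power arises from the four elements of the $S$ matrix in Sect.~\ref{one}. Whether it survives when each lead carries several channels remains open.

\end{document}
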